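# Counting Matchings with Node Probabilities in Biclique-Free Graph Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the counting of matchings on a fixed graph family $\mathcal G$ when probabilities annotate the nodes. Each node of the input graph survives independently, and we ask for the expected number of matchings among the survivors. This is tractable under bounded treewidth, and also on cliques and bicliques. We show that, once large bicliques are ruled out, treewidth is the right parameter: the problem is #P-hard on *every* treewidth-constructible family that excludes some $K_{t,t}$ as a subgraph. This strengthens the theorem of Amarilli and Monet on edge probabilities.

Node probabilities only give access to induced subgraphs, for which the grid theorem fails. Our main tool is a substitute with polynomial bounds, valid in all biclique-free graphs of polynomially large treewidth. We also examine the analogous statement for independent sets, which Amarilli and Monet expected to hold. It is true for bounded degree, and fails already on a 2-degenerate family.

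## 1 Introduction

Counting matchings is #P-hard in general and tractable on graphs of bounded treewidth. Amarilli and Monet [3] asked whether any other restriction on the graph can help. They showed that none does if the input assigns arbitrary probabilities to the edges. Their lower bound applies to every *treewidth-constructible* family, i.e., every family in which a graph of treewidth at least $k$ can be built in time polynomial in $k$.

Edge probabilities are a strong resource, because they can delete every edge outside a wall. The first question left open in [3] is what happens when the probabilities are on the nodes. Two obstacles then appear.

First, the statement needs a further hypothesis, as cliques and bicliques become tractable. We assume that the family is *biclique-free*: for some $t$, no member has $K_{t,t}$ as a subgraph. This covers the standard notions of sparsity, and it is the regime in which treewidth and clique-width are polynomially equivalent [12].

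Second, we can no longer delete edges, and biclique-free graphs of large treewidth need not contain induced walls. Counterexamples include the layered wheels [17] and the graphs of Pohoata and Davies [16, 8], whose treewidth is about $\sqrt n$. We show that hardness holds nevertheless.

**Result 1.** *Let $\mathcal G$ be a biclique-free, treewidth-constructible family. Given $G\in\mathcal G$ and rational node probabilities, computing the expected number of matchings of the random induced subgraph is #P-hard under ZPP reductions. The same holds for the expected number of perfect matchings.*

Node probabilities amount to edge weights of the product form $\pi(u)\pi(v)$, and walls are biclique-free. So Result 1 implies the theorem of [3] on matchings.

The proof rests on a structure theorem. In a *loose copy* of a graph, the vertices are represented by vertices of $G$, called hubs, and the edges by induced paths with no edges between them. The hubs may have arbitrary extra neighbors among the hubs and the interiors of the paths (Definition 4.2).

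**Result 2.** *For all $t$ and $\gamma>0$ there is $\delta>0$ with the following property. Every sufficiently large $n$-vertex $K_{t,t}$-free graph of treewidth at least $n^\gamma$ contains, for some subdivided wall $W$ of order at least $n^\delta$, either*

- *an induced copy of $W$ in which some branch vertices are replaced by triangles, or*
- *a loose copy of $W$.*

*One of the two can be found in randomized polynomial time.*

For matchings, node weights can cancel all the extra edges of a loose copy. Independent sets behave differently.

**Result 3.** *The probability that the surviving nodes form an independent set, or a vertex cover, is #P-hard to compute under ZPP reductions on every treewidth-constructible family of bounded degree. It is computable in polynomial time on some 2-degenerate treewidth-constructible family.*

After the preliminaries (Section 2), we prove Result 1 for bounded degree (Section 3), for bounded degeneracy (Section 4), and in general (Section 5). The new ideas are in Sections 4 and 5. One is an argument that repeatedly shortens a family of paths until a loose copy appears. The other is a reduction to bounded degeneracy by sampling shortest paths. Section 6 proves Result 3.

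**Related work.** Lower bounds for all sufficiently constructible families of large treewidth go back to Kreutzer and Tazari [14] and to Amarilli, Bourhis and Senellart [2]. Like [3], these works rely on discarding edges. For dense hereditary classes, Liu and Meng [15] recently proved that counting perfect matchings is hard on several specific classes, such as unit interval graphs.

Korhonen [13] proved an induced grid theorem for bounded degree, and Lemma 3.2 is his argument. For unbounded degree, there is no comparable short list of unavoidable induced subgraphs [1]. Chudnovsky, Hajebi and Spirkl [7] describe the unavoidable subgraphs of graphs with a large complete bipartite induced minor, with Ramsey-type bounds.

The closest work to Result 2 is by Chudnovsky, Codsi, Fischer and Lokshtanov [5]. They show that excluding a fixed clique, and a fixed wall and biclique as induced minors, forces treewidth $n^{o(1)}$. A reduction needs structures of *polynomial* size, which that statement does not provide. We borrow from them the ideas of treating one star forest at a time and of playing dominated separators against anticomplete paths.

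Sampling paths from a linear program to obtain an induced subgraph of large treewidth appears in [6]. Lemma 4.3 is inspired by the Gallai–Edmonds theory of the matching polynomial [11].

## 2 Preliminaries

**Graphs.** Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. We write $N[Z]$ for the set $Z$ together with its neighbors. A graph is *$d$-degenerate* if it has an acyclic orientation with out-degrees at most $d$. Any $s$ vertices then span at most $ds$ edges, which gives the following.

**Fact 2.1.** *In a $d$-degenerate graph, start from a set $Y$ and repeatedly add a vertex having more than $2d$ neighbors in the current set. Then at most $|Y|$ vertices are added.*

**Problem studied.** For node weights $z$, the multivariate matching polynomial is
$$\mu(G;z)=\sum_{\text{matchings }M}\ \prod_{v\text{ not covered by }M}z_v .$$
Let $\mathbb K=\mathbb Q(e^{i\pi/4})$. This field contains $\sqrt{-1}$ and $\sqrt2$.

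**Lemma 2.2.** *With an oracle for either problem of Result 1 on $G$, we can compute $\mu(G[U];z)$ in polynomial time for every vertex set $U$ and all weights in $\mathbb K$.*

*Proof.* Probability $0$ deletes the nodes outside $U$. With positive probabilities on $U$, the oracle returns $\mu(G[U];z)\prod_{v\in U}\pi(v)$. Here $z_v=1/\pi(v)$ for matchings, and $z_v=(1-\pi(v))/\pi(v)$ for perfect matchings. This covers all rational weights $z_v\ge1$.

For arbitrary rational weights, interpolate the polynomial $\xi\mapsto\mu(G[U];(z_v+\xi)_v)$ from large values of $\xi$. For weights in $\mathbb K$, write each as a rational polynomial of degree at most 3 in $e^{i\pi/4}$, and interpolate once more. ∎

**Treewidth and walls.** We use the following standard facts.

- **(T1)** Contracting disjoint connected sets of size at most $s$ divides $\mathrm{tw}+1$ by at most $s$.
- **(T2)** Given pairwise intersecting connected sets, every tree decomposition has a bag meeting all of them.
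- **(T3)** Given disjoint nonempty sets, every tree decomposition has a bag whose removal leaves at most half of them contained in any one component.
- **(T4)** A graph of treewidth less than $w$ with more than $4w$ vertices has a set $A$ with $w\le|A|\le2w$ and at most $w$ neighbors outside $A$.

The *wall of order $w$* is a planar graph with $O(w^2)$ vertices, all of degree 2 or 3. It has $w$ disjoint paths called rows and $w$ disjoint paths called columns, and each row meets each column. Its treewidth is at least $w-1$.

**Theorem 2.3** ([4], see [3]; with [10] for (b)). *There are a constant $c\ge2$ and ZPP algorithms for the following tasks.*

*(a) Given a planar graph $H$ of maximum degree 3 and a graph $G$ with $\mathrm{tw}(G)\ge|V(H)|^c$, compute a subgraph of $G$ that is a subdivision of $H$.*

*(b) Given $G$ and $w\ge2$, compute either a subdivided wall of order $w$ in $G$, or a tree decomposition of $G$ with bags of size at most $w^c$.*

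Part (b) follows from (a) and the treewidth approximation of [10], after enlarging $c$.

**Reductions.** We reduce from counting the matchings of a 3-regular planar graph $H$, which is #P-hard [18]. If $\mathcal G$ is treewidth-constructible, there is a constant $\gamma>0$ such that, for any $n$, we can build in time polynomial in $n$ a graph $G\in\mathcal G$ with at most $n$ vertices and treewidth at least $n^\gamma$, provided $n$ is large. We will extract from $G$ a structure of treewidth $n^\delta$ for a constant $\delta>0$. A value of $n$ polynomial in $|H|$ then leaves enough room for $H$.

Throughout, $n$ bounds the number of vertices and does not change when we pass to subgraphs. It is assumed large in terms of all constants. To *find* an object means to compute it in randomized polynomial time with failure probability $o(1)$. The final embedding of $H$ can be checked, so our reductions are ZPP reductions.

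## 3 Proof When the Degree Is Bounded

**Proposition 3.1.** *Result 1 holds for families of bounded degree.*

**Step 1: Extracting a tidy subgraph.** A vertex $v$ is *tidy* if the following hold:

- it has degree at most 3 and lies in at most one triangle;
- if it has degree 3, every edge from $v$ to a vertex of degree at least 3 lies in a triangle.

Deleting other vertices preserves this property. A graph is *tidy* if all its vertices are.

**Lemma 3.2.** *For all $\Delta$ and $\gamma>0$ there is $\delta>0$ such that, in a graph of maximum degree $\Delta$ and treewidth at least $n^\gamma$, we can find a tidy induced subgraph of treewidth at least $n^\delta$.*

*Proof.* Color the vertices with $\Delta^4+1$ colors so that vertices of the same color are at distance at least 5. Process the colors in turn.

In the current graph, contract the balls of radius 2 around the vertices of the current color. These balls are disjoint. By (T1) and Theorem 2.3, the contracted graph has a subdivided wall whose order is a fixed power of the current treewidth. Delete everything that this wall does not use.

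The wall enters each remaining ball at no more than three vertices, all at distance 2 from the center. Keep only an inclusion-minimal connected subset of the ball containing them. Such a subset induces a path, a subdivided claw, or a triangle with a path attached at each corner.

The center and its neighbors have no neighbor outside the ball. So the center is tidy if it survives. The new graph still has the wall as a minor, and the number of rounds is constant. ∎

**Step 2: Finding an induced subdivision.**

**Lemma 3.3.** *Let $H'$ be planar with all degrees 2 or 3. In a tidy graph of treewidth at least $3|V(H')|^c+2$, we can find an induced subgraph obtained from a subdivision of $H'$ by replacing some vertices of degree 3 by triangles.*

*Proof.* Contract the triangles, which are disjoint. The result has maximum degree 3, and no two of its vertices of degree 3 are adjacent. By (T1) and Theorem 2.3 it contains a subdivision of $H'$. This subdivision is induced, since a chord would join two vertices of degree 3. Undo the contractions, keeping only two corners of each triangle that the subdivision uses with degree 2. ∎

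We apply this to the graph $H'$ obtained by subdividing each edge of $H$ four times. We get an *expansion* of $H$. Each vertex of $H$ has become a *junction*, which is a vertex or a triangle. Each edge has become a *wire*, which is a path with at least four internal vertices.

**Step 3: Counting matchings on an expansion.**

**Lemma 3.4.** *Given an expansion $J$ of $H$ and an oracle for $\mu(J;\cdot)$ over $\mathbb K$, we can count the matchings of $H$ in polynomial time.*

*Proof.* Fix bits $x,y$ indicating whether the first and last edges of a wire are in the matching. If its internal vertices have weights $z_1,\dots,z_\ell$, the wire contributes the $(x,y)$ entry of $V(z_1)\cdots V(z_\ell)$, where
$$V(z)=\begin{pmatrix}z&1\\1&0\end{pmatrix},\qquad V(p)V(q)V(r)=\begin{pmatrix}pqr+p+r&pq+1\\qr+1&q\end{pmatrix}.$$
So three factors give every matrix of determinant $-1$ whose lower right entry is nonzero. If $T$ has determinant 1, then $V(z)^{-1}T$ is such a matrix for $z=0$ or $z=1$. Hence $\ell\ge4$ factors give every matrix of determinant $(-1)^\ell$. Up to a known scalar, a wire can therefore realize any matrix whose determinant is a nonzero square in $\mathbb K$.

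Realizing $A^{\mathsf T}B$ on a wire amounts to applying $A$ and $B$ to the two junction legs at its ends. We may thus transform each leg of each junction independently.

Give all junction vertices weight 0. As a function of its three bits, a single vertex contributes $E=[x_1+x_2+x_3=1]$. A triangle contributes $[x_1+x_2+x_3\text{ is odd}]$. Applying $\mathrm{diag}(1/\xi,\xi)$ to the three legs of a triangle turns its function into
$$\xi^{-1}\bigl(E+\xi^4[x_1=x_2=x_3=1]\bigr).$$
Next apply $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to one leg of every junction. This turns $E$ into $[x_1+x_2+x_3\le1]$.

After removing the known factors, we can evaluate a polynomial in $\xi$ of degree at most $4|V(H)|$ at any nonzero rational. Its constant term is the number of matchings of $H$. ∎

Together with Lemma 2.2, these three lemmas prove Proposition 3.1.

## 4 Proof When the Degeneracy Is Bounded

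**Proposition 4.1.** *For all $d\ge1$ and $\gamma>0$ there is $\delta>0$ such that, in a $d$-degenerate graph of treewidth at least $n^\gamma$, we can find either a tidy induced subgraph of treewidth at least $n^\delta$, or a loose copy of a graph of treewidth at least $n^\delta$.*

We first define loose copies and show that they suffice for hardness.

**Step 1: Cancelling the extra edges of a loose copy.**

**Definition 4.2.** A *loose copy* of a graph $F$ in $G$ consists of distinct vertices $h_x$ for $x\in V(F)$, called *hubs*, and of the following induced paths. The paths are pairwise anticomplete and contain no hub.

- For each $x\in V(F)$, a one-vertex path $q_x$, adjacent to $h_x$ and to no other hub.
- For each edge $e=xy$, a path $P_e$ with at least two vertices. One end is adjacent to $h_x$ and to no other hub. The other end is adjacent to $h_y$ and to no other hub.

A loose copy of $F$ contains a loose copy of every subgraph of $F$.

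**Lemma 4.3.** *Given a loose copy of $F$ in $G$ and the oracle of Lemma 2.2, we can compute $\mu(F;z)$ in polynomial time for all weights in $\mathbb K$.*

*Proof.* Restrict $G$ to the copy. Give the hubs weight 0, so that all of them must be matched. We use two parameters $\varepsilon$ and $\xi$.

Let $P_e=u_1\dots u_\ell$ and let $\psi_1,\dots,\psi_\ell$ be nonzero. Put $\psi_0=0$ and $\psi_{\ell+1}=\varepsilon/\psi_\ell$, and give $u_i$ the weight $(\psi_{i+1}-\psi_{i-1})/\psi_i$. The three-term recurrence for paths gives
$$\mu(u_1\dots u_i)=\psi_{i+1}/\psi_1 .$$
At $\varepsilon=0$, the recurrence from the other end gives
$$\mu(u_{i+1}\dots u_\ell)=(-1)^{\ell-i}\psi_i/\psi_\ell .$$
Hence, after multiplication by $\psi_1\psi_\ell$, the path contributes:

- $\varepsilon$, if none of its vertices is matched to a hub;
- $(-1)^{\ell-i}\psi_i^2+O(\varepsilon)$, if only $u_i$ is;
- a polynomial in $\varepsilon$ in all other cases.

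Choose $\psi_\ell=1$, choose $\psi_1\in\{1,\sqrt{-1}\}$ with $(-1)^{\ell-1}\psi_1^2=-1$, and let $\psi_i=\xi$ otherwise. The two ends then have coefficients $b_{e,x},b_{e,y}\in\{\pm1\}$ with product $-1$. Internal vertices have coefficient $\pm\xi^2$.

Let $c_x=z_x-\sum_{e\ni x}b_{e,x}+\xi$, and give $q_x$ the weight $\varepsilon/c_x$. After multiplication by $c_x$, it contributes $\varepsilon$ if unmatched and $c_x$ if matched.

Suppose there are $p$ paths and $h$ hubs. Every matching leaves at least $p-h$ paths without an edge to a hub. Equality holds only if the hubs are matched into distinct paths. In particular, edges between hubs do not contribute to the coefficient of $\varepsilon^{p-h}$.

This coefficient is a polynomial in $\xi$ of degree at most $2h$. We compute it by interpolation, avoiding the values of $\xi$ that cause a division by zero. At $\xi=0$, the edges from hubs to internal vertices do not contribute either.

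What remains is a weighted count of the ways for each $x$ to choose $q_x$ or an incident edge of $F$, with no edge chosen twice. Inclusion–exclusion over the edges chosen twice, which form a matching, evaluates it to
$$\sum_{\text{matchings }M}\ \prod_{e=xy\in M}(-b_{e,x}b_{e,y})\prod_{x\text{ not covered}}\Bigl(c_x+\sum_{e\ni x}b_{e,x}\Bigr)=\mu(F;z).\qquad∎$$

**Step 2: Obtaining a loose copy from anticomplete sets.**

**Lemma 4.4.** *Let $w\ge1$ and $b=24d(w+1)$, and let $Y$ be a nonempty vertex set. Suppose we are given at least $b|Y|$ pairwise anticomplete connected sets disjoint from $Y$. Suppose that each set has at least $b$ neighbors in $Y$, and that each of their vertices has at most $2d$. Then we can find a loose copy of a graph of treewidth at least $w$.*

*Proof.* For each set $S$, fix $b$ of its neighbors in $Y$. For each of them, fix an adjacent *witness* in $S$. Keep each vertex of $Y$ independently with probability $1/(2d)$.

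A fixed neighbor $y$ is *private* to $S$ if it is the only kept neighbor of its witness. This has probability at least $1/(6d)$. Call $S$ *rich* if it has at least $b/(12d)=2(w+1)$ private neighbors. Since it has at most $b$, it is rich with probability at least $1/(12d)$. So, with probability at least $1/(24d)$, there are at least $b|Y|/(24d)=(w+1)|Y|$ rich sets. We repeat until this happens.

For each kept $y$ in turn, reserve a not yet reserved rich set to which $y$ is private, if there is one. In that case $y$ becomes a hub and its witness becomes $q_y$. At least $w|Y|$ rich sets remain, and all their private neighbors are hubs.

We now build a graph $F$ on the hubs. Each remaining rich set adds an edge between two of its private neighbors that are not yet adjacent in $F$. The path for this edge is a shortest path within the set between the two witnesses.

If some set cannot add an edge, $F$ contains a clique of size $2(w+1)$. Otherwise $F$ has at least $w|Y|$ edges and at most $|Y|$ vertices. In both cases $\mathrm{tw}(F)\ge w$. ∎

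**Step 3: Handling one star forest.** This is the core of the proof.

**Lemma 4.5.** *There is an absolute constant $C$ such that the following holds for all $d\ge1$ and $0<\sigma<1$. Let $G$ be $d$-degenerate of treewidth at least $n^{C\sqrt\sigma}$, and let $\mathcal F$ be a star forest in $G$. Then we can find either*

*(i) an induced subgraph of treewidth at least $n^\sigma$ in which $\mathcal F$ has maximum degree at most 3, or*

*(ii) a loose copy of a graph of treewidth at least $n^\sigma$.*

*Proof.* Set
$$w=\lceil n^\sigma\rceil+1,\quad j=w^c,\quad b=24d(w+1),\quad L=\lceil\log_2n\rceil,\quad R=\lceil n^{\sqrt\sigma}\rceil,$$
$$m=80LbR,\qquad a=bmj,\qquad \Lambda=64La/R=5120L^2b^2j .$$
The key point is that $\Lambda$ does not depend on $R$.

For a vertex set $U$, contract the components of $\mathcal F[U]$ in $G[U]$ and apply Theorem 2.3(b) with parameter $w$. Suppose that we get a wall. From each star that it uses, keep only the center and the at most three vertices where the wall enters. This gives (i), and we stop.

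We may therefore assume that, for every $U$ we try, we obtain a *dominated decomposition* of $G[U]$. This is a tree decomposition in which each bag is contained in $N[Z]$ for a known set $Z\subseteq U$ with $|Z|\le j$.

A *system* consists of a set $Y$ with $|Y|\le mj$ and a family of disjoint paths avoiding $Y$, each having at least $5bR$ neighbors in $Y$. We will build a system and then shorten its paths again and again.

**Claim 1.** *From a subdivided wall of order $k+2mj$, we can find a system with $k$ paths.*

Repeat the following $2m$ times. Take a dominated decomposition of the subgraph induced by the surviving rows and columns. By (T2), some bag meets every union of a surviving row and a surviving column. So the corresponding set $N[Z]$ meets all surviving rows or all surviving columns. Discard the at most $j$ rows and $j$ columns that contain a vertex of $Z$.

The sets $Z$ obtained are disjoint. Without loss of generality, $m$ of them were of the row type. Their union and the surviving rows form a system, since $m\ge5bR$. This proves Claim 1.

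**Claim 2.** *Given a family $\mathcal S$ of at least $16Lmja$ disjoint paths, we can find either $a$ pairwise anticomplete members, or a system consisting of at least $|\mathcal S|/(32La)$ members.*

We maintain pairwise anticomplete groups of members, starting with the single group $\mathcal S$. A group of size $g\ge8Lmj$ is processed in up to $m$ steps.

In step $i$, take a dominated decomposition of the subgraph induced by the surviving members of the group. Take a bag given by (T3) for these members, contained in $N[Z_i]$. There are two cases.

- If $N[Z_i]$ meets at most $g/(4L)$ surviving members, discard those members. *Split* the rest according to the components left by the bag. The new groups are pairwise anticomplete and have size at most $g/2$. They are processed in their turn.
- Otherwise, discard the at most $j$ members that contain a vertex of $Z_i$, and go to the next step.

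Suppose that all $m$ steps pass without a split. The sets $Z_i$ are disjoint, and at most $mj\le g/(8L)$ members were discarded. So each $N[Z_i]$ meets at least $g/(8L)$ survivors. By averaging, at least $g/(16L)$ survivors meet at least $m/(16L)=5bR$ of the sets $N[Z_i]$. These survivors form a system with $Y=\bigcup_iZ_i$. We then declare the whole group final. Groups of size less than $8Lmj$ are also final.

A split loses at most a fraction $1/(2L)$ of its group, and there are at most $L$ levels of splitting. So the final groups contain at least $|\mathcal S|/2$ members.

If there are at least $a$ nonempty final groups, pick one member from each. Otherwise some final group has size at least $|\mathcal S|/(2a)\ge8Lmj$, and it provides the required system. This proves Claim 2.

**Claim 3.** *Given a system with $k\ge\Lambda mj$ paths of at most $\ell$ vertices each, we can find either (ii), or a system with at least $k/\Lambda$ paths of at most $\ell/R$ vertices each.*

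Discard the paths containing a vertex with more than $2d$ neighbors in $Y$. By Fact 2.1, at least $k-mj\ge k/2$ paths remain.

Walk along each remaining path, closing a *segment* as soon as it has $b$ distinct neighbors in $Y$. Each segment has at most $b+2d\le2b$ such neighbors, and the leftover has fewer than $b$. So each path yields at least $2R$ segments. Keep the $R$ shortest, which have at most $\ell/R$ vertices each.

This gives at least $Rk/2\ge16Lmja$ disjoint segments, to which we apply Claim 2. If we get $a\ge b|Y|$ anticomplete segments, Lemma 4.4 gives (ii). Otherwise we get a system with at least $Rk/(64La)=k/\Lambda$ segments. This proves Claim 3.

To conclude, let $s=\lfloor1/\sqrt\sigma\rfloor+1$, so that $R^s>n$. Let $k=\Lambda^smj$. For large $n$ we have $\Lambda=n^{O(\sigma)}$ and $mj=n^{O(\sqrt\sigma)}$, with absolute constants in the exponents. Hence $k+2mj=n^{O(\sqrt\sigma)}$.

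For a suitable $C$, Theorem 2.3 provides the wall needed in Claim 1. Now apply Claim 3 repeatedly. After $s$ applications we would have paths with fewer than one vertex. So we reach (i) or (ii) along the way. ∎

**Step 4: Concluding.** The edges of a $d$-degenerate graph split into $d$ forests, hence into $2d$ star forests. Apply Lemma 4.5 to each in turn. Each application replaces the current exponent $\gamma$ by $(\gamma/C)^2$.

If no loose copy appears, we end with an induced subgraph of maximum degree at most $6d$ whose treewidth is a fixed power of $n$. Lemma 3.2 then completes the proof of Proposition 4.1.

## 5 Proof for Arbitrary Biclique-Free Families

**Theorem 5.1.** *For all $t$ and $\gamma>0$ there is $\delta>0$ such that, in a $K_{t,t}$-free graph of treewidth at least $n^\gamma$, we can find either a tidy induced subgraph of treewidth at least $n^\delta$, or a loose copy of a graph of treewidth at least $n^\delta$.*

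The degeneracy may now grow with $n$, so we cannot afford one round per star forest. We instead reduce it to a constant, in two steps.

**Step 1: From small degeneracy to bounded degeneracy.**

**Lemma 5.2.** *For every $\gamma>0$ there are $\beta,\gamma'>0$ and $d'$ with the following property. In a graph of treewidth at least $n^\gamma$ and degeneracy $d\le n^\beta$, we can find a $d'$-degenerate induced subgraph of treewidth at least $n^{\gamma'}$.*

*Proof.* Let $\theta=\gamma/(7c)$, $r=\lceil2/\theta\rceil+1$ and $\beta=\theta/(2r)$. Find a subdivided wall of order $k=\lceil n^{6\theta}\rceil$. For each $i$, pick a vertex $\tau_i$ lying in row $i$ and column $i$.

*Layers.* Let $V_0=V(G)$. To define $V_{i+1}$, start from the vertices of degree more than $n^\theta$ in $G[V_i]$. Then repeatedly add vertices of $V_i$ with more than $2d$ neighbors in the current set. By Fact 2.1,
$$|V_{i+1}|\le4d\,|V_i|/n^\theta\le|V_i|\,n^{-\theta/2},$$
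so $V_r$ is empty. Call $V_i\setminus V_{i+1}$ *layer $i$*. Each vertex has at most $n^\theta$ neighbors in its own and higher layers, and at most $2d$ in strictly higher layers.

Let $A(v)$ be the set of vertices reachable from $v$ by edges that each go to a strictly higher layer, including $v$ itself. Then $|A(v)|\le(2d)^r\le n^\theta$.

*A flow on shortest paths.* For each ordered pair $(i,i')$, choose a probability distribution on paths from $\tau_i$ to $\tau_{i'}$. Let $\lambda(u)$ be the probability that the path of a uniformly random pair contains $u$. By linear programming, choose the distributions to minimize
$$\max_v\sum_{u\in A(v)}\lambda(u)+\frac1{kn}\sum_u\lambda(u).$$
Routing within row $i$ and column $i'$ achieves $\lambda(u)\le2/k$ for all $u$. So the optimal solution satisfies $\lambda(u)\le3n^\theta/k$ for all $u$.

By duality, there are numbers $y_v\ge0$ such that every path in the optimal solution is a shortest path for the vertex lengths
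$$\ell(u)=\frac1{kn}+\sum_{v\,:\,u\in A(v)}y_v .$$

*An orientation.* Order the vertices by $\ell$, breaking ties by layer and then arbitrarily. Orient every edge towards its later end.

If an edge goes from $u$ to a vertex $u'$ in a higher layer, then every set $A(v)$ containing $u$ also contains $u'$. So $\ell(u')\ge\ell(u)$, and the edge is oriented upwards. Hence all out-degrees are at most $n^\theta$.

Moreover, *a shortest path contains at most three out-neighbors of any vertex $v$*. Indeed, suppose it contains four. The part strictly between the first and the last has length at least $2\ell(v)$, and replacing it by $v$ gives a shorter walk.

*Sampling.* Take the $g\times g$ grid with $g=\lceil n^\theta\rceil$. Assign an independent uniform index to each of its vertices. For each grid edge, draw a path from the distribution of its pair of indices. The grid edges split into four matchings, and within a matching the paths are independent.

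Fix a vertex $v$ and one of the matchings. The expected number of its paths that contain $v$ or an out-neighbor of $v$ is at most
$$g^2(n^\theta+1)\cdot3n^\theta/k\le n^{-\theta}.$$
The probability that there are $r$ such paths is therefore at most $n^{-\theta r}\le n^{-2}$. So, with probability $1-o(1)$, for every $v$ there are fewer than $4r$ such paths in total.

Let $G'$ be the subgraph induced by all the paths drawn. Its out-degrees are at most $12r$, so it is $12r$-degenerate.

Finally, take any tree decomposition of $G'$. In each bag, replace every vertex $v$ by the ends of all grid edges whose path contains $v$. This gives a tree decomposition of the grid, with bags at most $8r$ times larger. Hence $\mathrm{tw}(G')+1\ge g/(8r)$. ∎

**Step 2: From large degeneracy to small degeneracy.** This is the only place where we use that bicliques are excluded.

**Lemma 5.3.** *Fix $t$ and $\beta>0$. In a $K_{t,t}$-free graph of degeneracy $D\ge n^\beta$, we can find an induced subgraph of degeneracy $O(\log^2n)$ and treewidth at least $n^{\beta/(3t)}$.*

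*Proof.* Pass to an induced subgraph of minimum degree $D$. It is still $D$-degenerate. Let $x=\lceil\log^2n\rceil$, and keep each vertex independently with probability $x/D$. By Chernoff bounds, with probability $1-o(1)$ the resulting graph $G'$ is nonempty, has minimum degree at least $x/2$, and is $2x$-degenerate.

Call a nonempty set $S$ *bad* if $|S|\le D^{1/(2t)}$ and $S$ induces a graph of minimum degree at least $x/8$. We show that, with probability $1-o(1)$, no bad set is kept entirely.

Let $\eta=\beta/10$, and let $S$ be bad of size $s$. Sampling $S$ at rate $\eta/2$ shows that there is a subset $S_0$ of size at most $\eta s$ in which every vertex of $S$ has at least $t$ neighbors. Any $t$ vertices have fewer than $t$ common neighbors. So $S_0$ determines a set of at most $ts^t\le t\sqrt D$ vertices that contains $S$.

The expected number of kept bad sets of size $s$ is thus at most
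$$(n+1)^{\eta s}\bigl(t\sqrt D\cdot x/D\bigr)^s\le n^{-\beta s/4}.$$
The sum over $s\ge1$ is $o(1)$.

Now let $w=\lfloor D^{1/(2t)}/4\rfloor$ and suppose that $\mathrm{tw}(G')<w$. If $G'$ has at most $4w$ vertices, its vertex set is bad. Otherwise take $A$ from (T4). The set $N[A]$ has at most $2|A|\le4w$ vertices and spans at least $|A|x/4$ edges. So it contains a subgraph of minimum degree at least $x/8$, hence a bad set. Both cases are contradictions, so $\mathrm{tw}(G')\ge w$. ∎

**Step 3: Proving the main results.** Let $\beta$ be given by Lemma 5.2 for $\gamma$. If the degeneracy is at most $n^\beta$, apply that lemma. Otherwise apply Lemma 5.3, and then Lemma 5.2 with $\beta/(3t)$ in place of $\gamma$.

In both cases we get an induced subgraph of bounded degeneracy whose treewidth is a fixed power of $n$. Proposition 4.1 then proves Theorem 5.1.

Result 2 follows by applying Lemma 3.3 to the tidy subgraph, or Theorem 2.3 to the loosely copied graph.

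For Result 1, the same two tools give an expansion $J$ of $H$, either as an induced subgraph of $G$ or as a loose copy. We can evaluate $\mu(J;\cdot)$ by Lemma 2.2 in the first case and by Lemma 4.3 in the second. Lemma 3.4 then counts the matchings of $H$. ∎

## 6 Result for Independent Sets

We now prove Result 3. Vertex covers are the complements of independent sets, so it suffices to treat the latter. By normalization and interpolation as in Lemma 2.2, the problem is equivalent to evaluating
$$\sum_{\text{independent }I}\ \prod_{v\in I}\lambda_v$$
on induced subgraphs, with weights in $\mathbb K$.

**Hardness for bounded degree.** Lemmas 3.2 and 3.3 give an induced expansion of $H$. The bit on a leg now indicates whether the junction vertex at that leg belongs to $I$.

Put $M=V(1)$ and $Q(\lambda)=\mathrm{diag}(1,\lambda)$. A wire with internal weights $\lambda_1,\dots,\lambda_\ell$ contributes $MQ(\lambda_1)M\cdots Q(\lambda_\ell)M$. For $z\ne0$ we have
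$$V(z)=z\,Q(1/z)\,M\,Q(1/z).$$
So a wire realizes any product $V(z_0)\cdots V(z_\ell)$ with nonzero $z_i$, up to a scalar, once the two outer diagonal factors are absorbed into the weights of the junction vertices. Zero values are handled by replacing every $z_i$ by $z_i+\xi$ and interpolating. We can thus transform legs as in Lemma 3.4.

A triangle already contributes $[x_1+x_2+x_3\le1]$. A single vertex contributes $[x_1=x_2=x_3]$. Apply $\mathrm{diag}(1,-1)$ to one of its legs, and then $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ to all three. The determinants are squares in $\mathbb K$, and the function becomes $2[x_1+x_2+x_3\text{ is odd}]$. The proof of Lemma 3.4 turns this into the matching constraint, so we can again count the matchings of $H$.

**A tractable 2-degenerate family.** We use a version of the graphs of [16, 8]. Take $k$ disjoint paths on $k$ vertices, and add vertices $h_1,\dots,h_k$, with $h_j$ adjacent to the $j$-th vertex of every path. This graph is 2-degenerate and has $K_{k,k}$ as a minor. So these graphs form a treewidth-constructible family.

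Let $Z(i,j)$ be the weighted count of independent sets on the path vertices at positions strictly between $i$ and $j$. It is a product of $k$ counts on paths. Choosing $h_j$ excludes position $j$ on all paths. The total count is therefore
$$\sum_{0=j_0<j_1<\dots<j_r<j_{r+1}=k+1}\ \prod_{i=1}^r\lambda_{h_{j_i}}\prod_{i=0}^rZ(j_i,j_{i+1}),$$
which dynamic programming evaluates in polynomial time. This proves Result 3. By Result 1, counting matchings with node probabilities is hard on the very same family.

Two questions remain open. The first is whether the probabilities can be dropped from Result 1 for families closed under induced subgraphs; Lemma 4.3 depends on tuned weights. The second is whether clique-width, under which counting matchings is also tractable [9], plays the same role for families with large bicliques.
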